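\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\newtheorem*{kaltontheorem}{Theorem \ref{subspace}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tn}{{\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title[A short proof of the Braga--Swift theorem]{A short proof of the Braga--Swift theorem on superstable spaces}
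\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga and Swift proved in 2017 that a Banach space admitting a coarse embedding into a superstable space has an $\ell_p$ spreading model for some $p\in[1,\infty)$. We give a short proof, in which the norm of the spreading model is computed from the approximate eigenvectors of a single operator. In a separate last section we combine a smoothing lemma with known results to show that such a space even contains $\ell_p$. This answers a question of Kalton.
\end{abstract}

\maketitle

\section{Introduction.}

The study of stable spaces began with D. J. Aldous's theorem \cite{Aldous} that some $\ell_p$ can be found inside each infinite-dimensional subspace of $L_1$. J.-L. Krivine and B. Maurey \cite{KM} traced this to an interchange of limits. A metric $d$ is \emph{stable} if
\[\lim_{n,\cU}\lim_{m,\cV}d(x_n,y_m)=\lim_{m,\cV}\lim_{n,\cU}d(x_n,y_m)\]
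whenever $(x_n)$ and $(y_m)$ are bounded sequences and $\cU,\cV$ are nonprincipal ultrafilters on $\N$. Throughout, Banach spaces are real and $X$ is an infinite-dimensional Banach space.

\begin{theorem}\textbf{(J.-L. Krivine and B. Maurey, 1981)}
If the norm metric of $X$ is stable, then some $\ell_p$, $1\leq p<\infty$, embeds almost isometrically into $X$.
\end{theorem}

A Banach space $Y$ is \emph{superstable} if all spaces finitely representable in $Y$ have stable norm metrics. Y. Raynaud \cite{Raynaud} used this notion to obtain a nonlinear version of the theorem.

\begin{theorem}\textbf{(Y. Raynaud, 1983)}
If $X$ is uniformly homeomorphic to a subset of a superstable space, then some $\ell_p$, $1\leq p<\infty$, embeds isomorphically into $X$.
\end{theorem}

For a map $f\colon X\to Y$ between Banach spaces, put
\[\rho_f(t)=\inf_{\|x-y\|\geq t}\|f(x)-f(y)\|,\qquad \omega_f(t)=\sup_{\|x-y\|\leq t}\|f(x)-f(y)\|.\]
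The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It need not be continuous. N. Kalton raised the following question in \cite[Problem 6.6]{Kalton}.

\begin{problem}\label{problem}
Does Raynaud's theorem remain true for coarse embeddings?
\end{problem}

B. M. Braga and A. Swift \cite{BS} gave a partial answer. The purpose of this paper is to prove their theorem more simply.

\begin{theorem}\label{main}\textbf{(B. M. Braga and A. Swift, 2017)}
Suppose that $X$ admits a coarse embedding into a superstable space. Then there are $p\in[1,\infty)$ and a basic sequence in $X$ whose spreading model is isomorphic to $\ell_p$.
\end{theorem}

Like Braga and Swift, we follow the plan of Krivine and Maurey: we use types, a minimal conic class, a point of continuity and approximate eigenvectors. Our type space is that of \cite{BS}, which is adapted from \cite{Raynaud}. Much of the work in \cite{BS} goes into showing that a certain type satisfies all the identities of an $\ell_p$-type or a $c_0$-type up to a uniform additive error. We prove no such identities. Instead we make two observations.

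\begin{enumerate}[(i)]
\item Convergence of types determines norms up to a fixed factor (Lemma \ref{compare}). So all approximations can be made in the spreading model, where the errors tend to zero.
\item A norm known only up to a fixed factor needs to be computed only on vectors whose coordinates are powers of one number $\beta>1$. For these vectors, the single operator $e_i\mapsto e_{2i}+e_{2i+1}$ suffices (Proposition \ref{compute}).
\end{enumerate}

This removes the commuting families of operators, the comparison of their eigenvalues, and the coarse $\ell_p$- and $c_0$-types of \cite{BS}. Apart from textbook facts, the proof quotes only that $\ell_1(Y)$ is superstable when $Y$ is, which is also quoted in \cite{BS}. It uses neither of the first two theorems above, nor Krivine's theorem.

If one is willing to quote Raynaud's work in full, more can be said. The next theorem answers Problem \ref{problem} and appears to be new.

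\begin{theorem}\label{subspace}
Suppose that $X$ admits a coarse embedding into a superstable space. Then some $\ell_p$, $1\leq p<\infty$, embeds isomorphically into $X$.
\end{theorem}

Section \ref{SecPrelim} lists the facts we quote. Sections \ref{SecAverage}--\ref{SecConic} construct the type space and select a type. Sections \ref{SecModel} and \ref{SecDoubling} compute its spreading model and complete the proof of Theorem \ref{main}. Section \ref{SecKalton}, which plays no part in that proof, establishes Theorem \ref{subspace}.

\section{Preliminaries.}\label{SecPrelim}

Let $c_{00}$ be the space of finitely supported real sequences, with unit vectors $(e_i)_{i\geq1}$, and let $c_{00}(\Q)$ consist of the vectors with rational coordinates. We write $s_m=e_1+\dots+e_m$.

\subsection{Spreading models.} By Ramsey's theorem, each bounded sequence in $X$ has a subsequence $(x_n)$ for which
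\begin{equation}\label{model}
\tn a\tn=\lim_{\substack{n_1<\dots<n_k\\ n_1\to\infty}}\Big\|\sum_{i=1}^k a_ix_{n_i}\Big\|
\end{equation}
exists for every $a=(a_1,\dots,a_k)\in c_{00}$ (see \cite{BrunelSucheston}). If this seminorm is a norm, the completion of $(c_{00},\tn\cdot\tn)$ is the \emph{spreading model} of $(x_n)$.

We also use two selection principles (see \cite{AK}). By Rosenthal's theorem, a bounded sequence has a subsequence which is weakly Cauchy or equivalent to the basis of $\ell_1$. By the theorem of Bessaga and Pe\l czy\'nski, a weakly null sequence which is not norm null has a basic subsequence.

\subsection{Ultrapowers.} An ultrapower $Y^I/\cW$ is finitely representable in $Y$, so it is superstable if $Y$ is. Moreover, $\ell_1(Y)$ is superstable if $Y$ is \cite[Th\'eor\`eme 0.1]{Raynaud}.

\subsection{Baire's theorem.}\label{SubBaire} Let $\Phi$ map a Polish space into a separable metric space. If the preimage of every open set is $F_\sigma$, then the points of continuity of $\Phi$ form a dense $G_\delta$ set \cite[Theorem 24.14]{Kechris}. This applies when preimages of closed balls are closed, since each open subset of the target is a countable union of closed balls.

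\section{Averaging a coarse embedding.}\label{SecAverage}

Fix a coarse embedding $f$ of $X$ into a superstable space $Y$. Write $\rho=\rho_f$ and $\omega=\omega_f$, and fix $K>1$ such that
\[\rho(K)>\omega(1).\]
The following lemma is essentially in \cite[Section 3]{BS}. We prove it by the standard device of averaging over F\o lner sets (compare \cite{Rosendal}).

\begin{lemma}\label{average}
There is a function $h\colon X\to[0,\infty)$ such that
\begin{enumerate}[(i)]
\item $\rho(\|x\|)\leq h(x)\leq\omega(\|x\|)$ for all $x\in X$, and
\item $\lim_{n,\cU}\lim_{m,\cV}h(x_n+y_m)=\lim_{m,\cV}\lim_{n,\cU}h(x_n+y_m)$ for all bounded sequences $(x_n),(y_m)$ and all nonprincipal ultrafilters $\cU,\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The discrete group $(X,+)$ is abelian, hence amenable. So there are nonempty finite sets $A_i\subseteq X$, $i\in I$, and an ultrafilter $\cW$ on $I$ such that $\lim_{i,\cW}|(A_i+y)\triangle A_i|/|A_i|=0$ for every $y\in X$. Enumerate each $A_i$, and define $F\colon X\to\ell_1(Y)^I/\cW$ by
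\[F(x)=\Big(\frac{1}{|A_i|}\big(f(x+z)-f(z)\big)_{z\in A_i}\Big)_{i\in I}.\]
Then $h(x)=\|F(x)\|$ satisfies (i). Also,
\[\|F(x)-F(y)\|=\lim_{i,\cW}\frac1{|A_i|}\sum_{z\in A_i+y}\|f(x-y+z)-f(z)\|=h(x-y),\]
because the summands are bounded by $\omega(\|x-y\|)$. Thus $h(x_n+y_m)=\|F(x_n)-F(-y_m)\|$, and (ii) follows from the stability of $\ell_1(Y)^I/\cW$.
\end{proof}

\section{Types.}\label{SecTypes}

Let $\Delta$ be a countable $\Q$-linear subspace of $X$. For $x\in\Delta$, define $\overline{x}\in\R^{\Q\times\Delta}$ by
\[\overline{x}(\lambda,y)=h(\lambda x+y).\]
Let $\cT$ be the closure of $\{\overline x\mid x\in\Delta\}$ in the product topology. It is a Polish space, whose elements are called \emph{types}. Fix a compatible metric $D$ on $\cT$.

For $M>0$, let $\cT_M=\{\sigma\in\cT\mid\sigma(1,0)\leq M\}$, and choose $r$ with $\rho(r)>M$. If $\overline{x}_n\to\sigma\in\cT_M$, then $\|x_n\|<r$ for large $n$, and so $0\leq\sigma(\lambda,y)\leq\omega(|\lambda|r+\|y\|)$. Hence each $\cT_M$ is compact, and $(x_n)$ is bounded whenever $(\overline x_n)$ converges.

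\begin{lemma}\label{operations}
There are continuous maps $\sigma\mapsto\alpha\cdot\sigma$ on $\cT$, for $\alpha\in\Q$, and a separately continuous operation $*$ on $\cT$ such that
\[\alpha\cdot\overline x=\overline{\alpha x}\quad\text{and}\quad\overline x*\overline y=\overline{x+y}.\]
The operation $*$ is commutative and associative, with neutral element $\overline0$. Moreover, $\alpha\cdot(\sigma*\tau)=(\alpha\cdot\sigma)*(\alpha\cdot\tau)$ and $\alpha\cdot(\alpha'\cdot\sigma)=(\alpha\alpha')\cdot\sigma$.
\end{lemma}

\begin{proof}
The formulas $(\alpha\cdot\sigma)(\lambda,y)=\sigma(\alpha\lambda,y)$ and $(S_x\sigma)(\lambda,y)=\sigma(\lambda,\lambda x+y)$ define continuous maps on $\R^{\Q\times\Delta}$. They send $\overline z$ to $\overline{\alpha z}$ and $\overline{x+z}$, so they preserve $\cT$. If $\overline x_n\to\sigma$ and $\overline y_m\to\tau$, then Lemma \ref{average}(ii), applied in each coordinate, gives
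\[\lim_{n,\cU}S_{x_n}\tau=\lim_{n,\cU}\lim_{m,\cV}\overline{x_n+y_m}=\lim_{m,\cV}\lim_{n,\cU}\overline{x_n+y_m}=\lim_{m,\cV}S_{y_m}\sigma.\]
The left side does not depend on $(y_m)$ or $\cV$, and the right side does not depend on $(x_n)$ or $\cU$. Call the common value $\sigma*\tau$. Then $\sigma*\tau=\tau*\sigma$, and $S_{x_n}\tau\to\sigma*\tau$ whenever $\overline x_n\to\sigma$.

If $\sigma_n\to\sigma$, choose $x_n\in\Delta$ with $D(\overline x_n,\sigma_n)<1/n$ and $D(S_{x_n}\tau,\sigma_n*\tau)<1/n$. Then $\overline x_n\to\sigma$, and therefore $\sigma_n*\tau\to\sigma*\tau$. This proves separate continuity. The remaining identities hold for types of the form $\overline x$, and extend to $\cT$ one variable at a time.
\end{proof}

These operations are called \emph{dilation} and \emph{convolution}. Commutativity already rules out $c_0$, by the familiar summing basis argument (compare \cite[Th\'eor\`eme 5.1]{Raynaud} and \cite{Kalton}).

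\begin{cor}\label{czero}
There is no coarse embedding of $c_0$ into a superstable space.
\end{cor}

\begin{proof}
Otherwise, apply the above with $X=c_0$ and $\Delta=c_{00}(\Q)$. Along some subsequence, $\overline{s}_n$ converges to a type $\sigma$. For $n_1<\dots<n_{2k}$, the vectors
\[\sum_{i=1}^{k}(s_{n_{2i}}-s_{n_{2i-1}})\quad\text{and}\quad\sum_{i=1}^k(s_{n_{k+i}}-s_{n_i})\]
have norms $1$ and $k$, respectively. Let $n_{2k},\dots,n_1$ tend to infinity in turn along the subsequence. The types of both vectors tend to the convolution of $k$ copies of $\sigma$ and $k$ copies of $(-1)\cdot\sigma$. Evaluating at $(1,0)$ gives $\rho(k)\leq\omega(1)$ for every $k$, which is false.
\end{proof}

\section{A minimal conic class.}\label{SecConic}

Since $X$ is infinite-dimensional, it contains a sequence $(z_n)$ with $\|z_n\|=K$ and $\|z_n-z_m\|\geq K$ for $n\neq m$. From now on, $\Delta$ is its rational span. Consider the compact set
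\[\cA=\{\sigma\in\cT\mid\rho(K)\leq\sigma(1,0)\leq\omega(2K)\}.\]

\begin{defi}
A type $\sigma$ is \emph{symmetric} if $(-1)\cdot\sigma=\sigma$. A \emph{conic class} is a closed set of symmetric types which meets $\cA$ and is closed under dilation and convolution.
\end{defi}

The set of all symmetric types is a conic class. Indeed, if $\sigma$ is the limit of a subsequence of $(\overline z_n)$, then $\sigma*((-1)\cdot\sigma)$ is symmetric and belongs to $\cA$. As $\cA$ is compact, the intersection of a chain of conic classes is a conic class. By Zorn's lemma, we may fix a minimal conic class $\cC$.

For $a=(a_1,\dots,a_k)\in c_{00}(\Q)$ and $\sigma\in\cT$, write
\[a\cdot\sigma=(a_1\cdot\sigma)*\dots*(a_k\cdot\sigma).\]
The next statement also occurs in \cite[Section 5]{BS}. We derive it from the argument for the metrizable case of Namioka's joint continuity theorem \cite{Namioka}.

\begin{lemma}\label{point}
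There is $\phi\in\cC$ with $\phi(1,0)>\omega(1)$ such that $a\cdot\sigma_n\to a\cdot\phi$ whenever $a\in c_{00}(\Q)$ and $\sigma_n\to\phi$ in $\cC$.
\end{lemma}

\begin{proof}
For $M\in\N$, the space $C(\cT_M,\cT)$ of continuous maps is separable in the supremum metric, because $\cT_M$ is compact and metrizable. Define $\Phi_M\colon\cC\to C(\cT_M,\cT)$ by $\Phi_M(\sigma)(\tau)=\sigma*\tau$. Since $\sigma*\tau$ is continuous in $\sigma$, preimages of closed balls are closed. By Subsection \ref{SubBaire}, the maps $\Phi_M$ have a common point of continuity $\phi$ in the nonempty open subset $\{\sigma\in\cC\mid\sigma(1,0)>\omega(1)\}$ of $\cC$.

Let $\sigma_n\to\phi$ in $\cC$ and $\tau_n\to\tau$ in $\cT$. All the $\tau_n$ lie in one $\cT_M$, so $D(\sigma_n*\tau_n,\phi*\tau_n)\to0$. Hence $\sigma_n*\tau_n\to\phi*\tau$. It follows that, for rational $\alpha\neq0$,
\[(\alpha\cdot\sigma_n)*\tau_n=\alpha\cdot\big(\sigma_n*(\alpha^{-1}\cdot\tau_n)\big)\longrightarrow(\alpha\cdot\phi)*\tau.\]
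Now use induction on the number of nonzero coordinates of $a$.
\end{proof}

\section{The spreading model of $\phi$.}\label{SecModel}

Fix $\phi$ as in Lemma \ref{point}. Choose $(x_n)$ in $\Delta$ such that $\overline x_n\to\phi$ and the limits \eqref{model} exist. For $a\in c_{00}(\Q)$, put
\[[a]=a\cdot\phi=\lim_{n_1}\dots\lim_{n_k}\overline{a_1x_{n_1}+\dots+a_kx_{n_k}}\in\cC.\]
By Lemma \ref{average}(i), for $t>0$ and rational $\lambda>0$,
\begin{equation}\label{bounds}
\lambda\tn a\tn<t\ \Longrightarrow\ [a](\lambda,0)\leq\omega(t),\qquad
\lambda\tn a\tn>t\ \Longrightarrow\ [a](\lambda,0)\geq\rho(t).
\end{equation}
In particular, $\tn e_1\tn\geq1$.

\begin{lemma}\label{compare}
If $u,u_n\in c_{00}(\Q)$ and $[u_n]\to[u]$, then
\[K^{-1}\tn u\tn\leq\limsup_n\tn u_n\tn\leq K\tn u\tn.\]
\end{lemma}

\begin{proof}
Suppose that either inequality fails. Then there is a rational $\lambda>0$ such that, for infinitely many $n$, one of the numbers $\lambda\tn u\tn$ and $\lambda\tn u_n\tn$ is less than $1$ and the other is greater than $K$. For these $n$, \eqref{bounds} gives $|[u_n](\lambda,0)-[u](\lambda,0)|\geq\rho(K)-\omega(1)>0$, a contradiction.
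\end{proof}

Since $\phi$ is symmetric and convolution is commutative, $[a]$ does not change if we change signs of coordinates of $a$, or move the coordinates by an injection $\N\to\N$. By Lemma \ref{compare} for constant sequences, these operations change $\tn a\tn$ by a factor of at most $K$. By continuity the same holds for all $a\in c_{00}$, and by convexity
\begin{equation}\label{uncond}
|a_i|\leq|b_i|\text{ for all }i\quad\Longrightarrow\quad\tn a\tn\leq K\tn b\tn.
\end{equation}
In particular $\|a\|_\infty\leq K\tn a\tn$. So $\tn\cdot\tn$ is a norm, and the coordinate functionals are bounded. Let $E$ be the completion, that is, the spreading model of $(x_n)$.

\section{The doubling operator.}\label{SecDoubling}

Define linear maps $T,P_1,P_2,\dots$ on $c_{00}$ by
\[Te_i=e_{2i}+e_{2i+1}\quad\text{and}\quad P_je_i=e_{\pi_j(i)},\]
where the binary expansion of $\pi_j(i)$ consists of a one, then $j$ zeros, then the binary expansion of $i$. The maps $\pi_j$ are injective and have disjoint ranges, so $P_1u,P_2u,\dots$ are disjointly supported copies of $u$. As $T$ adds digits on the right and $P_j$ adds them on the left, $TP_j=P_jT$. By Section \ref{SecModel}, these maps extend to $E$, with $\|P_j\|\leq K$ and $\|T\|\leq2K$. For rational scalars and vectors,
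\begin{equation}\label{rules}
[\alpha u]=\alpha\cdot[u],\qquad[Tu]=[u]*[u],\qquad\Big[\sum_{j=1}^rP_jv_j\Big]=[v_1]*\dots*[v_r].
\end{equation}

The next proposition is the minimality argument of Krivine and Maurey \cite{KM}, applied to $T$ alone. Operators like $T$ also appear in Lemberg's proof of Krivine's theorem \cite{Lemberg}.

\begin{prop}\label{eigen}
There are $\beta\geq0$ and $u_n\in c_{00}(\Q)$ such that $[u_n]\to\phi$ and $\tn Tu_n-\beta u_n\tn\to0$.
\end{prop}

\begin{proof}
The set of $t\in\R$ for which $T-t$ is not invertible on $E$ is compact. It contains $0$, because the first coordinate vanishes on the range of $T$. Let $\beta$ be its largest element. Then $\|(T-t)^{-1}\|\to\infty$ as $t\downarrow\beta$, since otherwise a Neumann series would invert $T-\beta$. Hence $T-\beta$ is not bounded below.

For $\eps>0$, let $\cD_\eps\subseteq\cC$ be the closure of
\[\{[u]\mid u\in c_{00}(\Q),\ \tn Tu-\beta u\tn<\eps\}.\]
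We claim that $\cD=\bigcap_{\eps>0}\cD_\eps$ is a conic class. As $T-\beta$ is not bounded below and $c_{00}(\Q)$ is dense in $E$, some $u\in c_{00}(\Q)$ satisfies $K<\tn u\tn<2K$ and $\tn Tu-\beta u\tn<\eps$. By \eqref{bounds}, $[u]\in\cA\cap\cD_\eps$. So $\cD$ meets $\cA$, by compactness.

Next, $[u]*[v]=[P_1u+P_2v]$ and
\[\tn(T-\beta)(P_1u+P_2v)\tn\leq K\tn Tu-\beta u\tn+K\tn Tv-\beta v\tn.\]
Taking closures in one variable at a time gives $\cD_\eps*\cD_\eps\subseteq\cD_{2K\eps}$. Also $\alpha\cdot\cD_\eps\subseteq\cD_{(|\alpha|+1)\eps}$ for $\alpha\in\Q$. This proves the claim.

By minimality, $\cD=\cC$. Thus $\phi\in\cD_{1/n}$ for every $n$, which gives the vectors $u_n$.
\end{proof}

\begin{prop}\label{compute}
The norm $\tn\cdot\tn$ is equivalent on $c_{00}$ to $\|\cdot\|_p$, for some $p\in[1,\infty]$.
\end{prop}

\begin{proof}
Take $\beta$ and $(u_n)$ from Proposition \ref{eigen}. We write $\approx$ for equality up to a factor depending only on $K$ and $\tn e_1\tn$. Given integers $k_1,\dots,k_r\geq0$, we claim that
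\begin{equation}\label{key}
\tn b\tn\approx\tn s_m\tn,\quad\text{where } b=(\beta^{k_1},\dots,\beta^{k_r})\text{ and }m=2^{k_1}+\dots+2^{k_r}.
\end{equation}
Choose a rational vector $c=(c_1,\dots,c_r)$ with $b_j\leq c_j\leq2b_j$, and put
\[v_n=\sum_{j=1}^rP_jT^{k_j}u_n,\qquad w_n=\sum_{j=1}^rb_jP_ju_n,\qquad w_n'=\sum_{j=1}^rc_jP_ju_n.\]
By \eqref{rules} and Lemma \ref{point},
\[[v_n]=s_m\cdot[u_n]\to[s_m]\quad\text{and}\quad[w_n']=c\cdot[u_n]\to[c].\]
Moreover $\tn v_n-w_n\tn\to0$, since $T-\beta$ is a factor of each $T^{k}-\beta^{k}$. Therefore Lemma \ref{compare} and \eqref{uncond} give
\[\tn s_m\tn\approx\limsup_n\tn v_n\tn=\limsup_n\tn w_n\tn\approx\limsup_n\tn w_n'\tn\approx\tn c\tn\approx\tn b\tn,\]
which is \eqref{key}.

Taking $r=1$, we get $\tn s_{2^k}\tn\approx\beta^k$. Since $K^{-1}\leq\tn s_{2^k}\tn\leq2^k\tn e_1\tn$ for all $k$, it follows that $1\leq\beta\leq2$.

\medskip\noindent\textbf{Case 1:} $\beta=1$. The norms $\tn s_{2^k}\tn$ are bounded, so \eqref{uncond} gives $\tn a\tn\approx\|a\|_\infty$ for all $a\in c_{00}$.

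\medskip\noindent\textbf{Case 2:} $\beta=2^{1/p}$ with $1\leq p<\infty$. Placing $m$ between consecutive powers of $2$ and using \eqref{uncond}, we obtain $\tn s_m\tn\approx m^{1/p}$. In \eqref{key} we have $m=\|b\|_p^p$, so $\tn b\tn\approx\|b\|_p$ for every such $b$. Now let $a\in c_{00}$ be nonzero. Deleting zero coordinates changes neither norm, so after rescaling we may assume that $a=(a_1,\dots,a_r)$ with all $|a_j|\geq1$. Choose $k_j\geq0$ with $\beta^{k_j}\leq|a_j|\leq2\beta^{k_j}$. Then, by \eqref{uncond},
\[\tn a\tn\approx\tn b\tn\approx\|b\|_p\approx\|a\|_p.\qedhere\]
\end{proof}

It remains to exclude $p=\infty$ and to pass to a basic sequence. These last steps follow \cite{BS}.

\begin{maintheorem}
Suppose that $X$ admits a coarse embedding into a superstable space. Then there are $p\in[1,\infty)$ and a basic sequence in $X$ whose spreading model is isomorphic to $\ell_p$.
\end{maintheorem}

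\begin{proof}
Let $p$ be given by Proposition \ref{compute}, and let $\cU$ be a nonprincipal ultrafilter on $\N$. The map $a\mapsto(\sum_ia_ix_{n+i})_{n}$ extends to a linear isometry of $E$ into $X^\N/\cU$. Choose a representative of each element of $X^\N/\cU$, and apply $f$ to its coordinates. This sends points at distance $t$ to points of $Y^\N/\cU$ at distance between $\rho(\max\{t-1,0\})$ and $\omega(t+1)$. So $E$ coarsely embeds into a superstable space, and $p<\infty$ by Corollary \ref{czero}.

If $(x_n)$ has a basic subsequence, we are done. Otherwise, by Rosenthal's theorem, we may assume that $(x_n)$ is weakly Cauchy. Then $y_n=x_{2n-1}-x_{2n}$ is weakly null and $\|y_n\|\to\tn e_1-e_2\tn>0$, so $(y_n)$ has a basic subsequence. The norm of its spreading model is $a\mapsto\tn(a_1,-a_1,a_2,-a_2,\dots)\tn$, which is equivalent to $\|\cdot\|_p$.
\end{proof}

\section{Kalton's problem.}\label{SecKalton}

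Of the preceding results, this section uses only Lemma \ref{average}. For $g\in\ell_\infty(X)$ and $z\in X$, write $g_z(x)=g(x+z)$. Call $g$ \emph{weakly almost periodic} if $\{g_z\mid z\in X\}$ is relatively weakly compact in $\ell_\infty(X)$; continuity is not required. We quote four results.

\begin{enumerate}[(a)]
\item A function $g\in\ell_\infty(X)$ is weakly almost periodic if and only if, for all sequences $(x_n)$ and $(y_m)$, the two iterated limits of $g(x_n+y_m)$ agree whenever both exist \cite{Grothendieck}.
\item In a Banach space, the closed convex hull of a weakly compact set is weakly compact. Also, a nonempty weakly compact convex set is \emph{dentable}: it has nonempty intersections of arbitrarily small diameter with open half-spaces (see \cite[Chapter 5]{BL}).
\item If continuous weakly almost periodic functions separate $0$ from each closed subset of $X$ not containing $0$, then $X$ has a translation-invariant stable metric uniformly equivalent to the norm metric \cite[Fact 1.3 and Theorem 3.3]{BBF}.
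\item If $X$ has such a metric, then some $\ell_p$, $1\leq p<\infty$, embeds isomorphically into $X$ \cite[Th\'eor\`eme 4.1]{Raynaud}.
\end{enumerate}

Consider the weakly closed set
\[B=\{g\in\ell_\infty(X)\mid g(x)=1\text{ if }\|x\|<1,\text{ and }g(x)=0\text{ if }\|x\|>K\}.\]
The idea of extracting a continuous part from a discontinuous group representation goes back to de Leeuw and Glicksberg \cite{dLG}. The proof below is modeled on the Namioka--Asplund proof of Ryll-Nardzewski's theorem \cite{NA}.

\begin{lemma}\label{smooth}
If $B$ contains a weakly almost periodic function, then it contains a uniformly continuous one.
\end{lemma}

\begin{proof}
By (b), some translation-invariant weakly compact convex subset of $\ell_\infty(X)$ meets $B$. By compactness and Zorn's lemma, there is a minimal such set $L$. Take $g\in L\cap B$. It is weakly almost periodic, because its translates lie in $L$.

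Suppose that $g$ is not uniformly continuous. Then there are $\eps>0$ and $y_n\to0$ in $X$ with $\|g-g_{y_n}\|_\infty\geq\eps$. Let
\[L'=\overline{\mathrm{conv}}\Big\{\frac{u+v}2\ \Big|\ u,v\in L,\ \|u-v\|_\infty\geq\eps\Big\}.\]
This is a translation-invariant weakly compact convex subset of $L$. It contains a weak cluster point of the sequence $(g+g_{y_n})/2$. That point belongs to $B$, since $g(x+y_n)=g(x)$ for large $n$ whenever $\|x\|<1$ or $\|x\|>K$. By minimality, $L'=L$.

Choose an open half-space $H$ such that $L\cap H$ is nonempty and has diameter less than $\eps/2$. As $L'=L$, the half-space $H$ contains one of the midpoints $(u+v)/2$ that generate $L'$. It then contains $u$ or $v$ as well. But both are at distance at least $\eps/2$ from the midpoint, a contradiction.
\end{proof}

\begin{kaltontheorem}
Suppose that $X$ admits a coarse embedding into a superstable space. Then some $\ell_p$, $1\leq p<\infty$, embeds isomorphically into $X$.
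\end{kaltontheorem}

\begin{proof}
Take $h$ from Lemma \ref{average}. Let $\theta\colon\R\to[0,1]$ be continuous, with $\theta(t)=1$ for $t\leq\omega(1)$ and $\theta(t)=0$ for $t\geq\rho(K)$. Then $\theta\circ h\in B$. To check the criterion in (a) for $\theta\circ h$, pass to subsequences so that each of $(x_n)$ and $(y_m)$ is bounded or tends to infinity in norm. If both are bounded, the iterated limits agree by Lemma \ref{average}(ii). Otherwise both limits are $0$, as $\theta\circ h$ has bounded support.

By Lemma \ref{smooth}, $B$ contains a continuous weakly almost periodic function $g$. For $n\in\N$, the function $x\mapsto g(nx)$ is again continuous and weakly almost periodic. It equals $1$ at $0$ and vanishes for $\|x\|>K/n$. Now apply (c) and (d).
\end{proof}

The Tsirelson space of Figiel and Johnson contains no $\ell_q$, and neither do its $p$-convexifications (see \cite{CS}). So the closing problem of \cite{BS} has a negative answer.

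\begin{cor}
For $1\leq p<\infty$, the $p$-convexified Tsirelson space admits no coarse embedding into a superstable space.
\end{cor}

\end{document}
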